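\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}
\parskip=\smallskipamount

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oc}{\mathscr{O}}
\newcommand{\Cc}{\mathscr{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A short proof of Carleman approximation for Oka targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chenoweth's theorem on $\Cc^k$-Carleman approximation of maps from Stein manifolds to Oka manifolds. The main observation is that a $\Cc^k$ map to an Oka manifold which is holomorphic near a compact holomorphically convex set $K$ can be approximated by maps $z\mapsto G(z,h(z))$, where $G$ is globally holomorphic and $h$ is a smooth vector-valued function vanishing near $K$. It then remains only to approximate $h$. The proof needs no Stein neighbourhoods of graphs, no Mergelyan theorem for manifold-valued maps and no $\bar\partial$-flat extensions.
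\end{abstract}

\maketitle

\section{Introduction}

A theorem of Carleman \cite{carleman} from 1927 says that a continuous function on $\R$ can be approximated by entire functions with an error that decays as fast as one pleases. Manne, \O{}vrelid and Wold \cite{mow} extended it to functions on totally real sets in Stein manifolds, and Chenoweth \cite{chenoweth} went on to treat maps into Oka manifolds. The purpose of this paper is to give a simpler proof of Chenoweth's main theorem.

\begin{thm}[Chenoweth]\label{main}
Suppose that $X$ is a Stein manifold, $Y$ is an Oka manifold, and $r\ge1$ and $0\le k\le r$ are integers. Let $K\subset X$ be compact, and let $M\subset X$ be a closed totally real set of class $\Cc^r$ with bounded exhaustion hulls. Assume that $K$, $M$ and $S=K\cup M$ are $\Oc(X)$-convex. Then every $f\in\Cc^k(X,Y)$ which is holomorphic near $K$ and $\bar\partial$-flat to order $k$ along $M$ can be $\Cc^k$-Carleman approximated on $S$ by holomorphic maps $X\to Y$.
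\end{thm}

The terminology is explained in \S\ref{prelim}.

Each induction step in \cite{chenoweth} starts from a Stein neighbourhood of the graph of $f$ over a compact part of $S$, provided by Poletsky's theorem \cite{poletsky}. A fibre preserving embedding and retraction of this neighbourhood reduce local approximation to the case of functions. The Oka principle is applied afterwards, and the maps are patched using $\bar\partial$-flat cut-off functions and a modified homotopy. The outline in Forstneri\v c's survey \cite{survey} follows the same plan, with the first half contained in the Mergelyan theorem for manifold-valued maps \cite[Theorem 34]{ffw}.

Our proof differs in three ways.
\begin{enumerate}
\item We apply the Oka principle \emph{first}, without reference to $M$, and obtain $f\approx G(\cdot,h)$ with $G$ holomorphic on all of $X\times\C^{n+1}$ (Lemma \ref{factor}). Any function may now be substituted for $h$. This removes the Stein neighbourhoods of graphs, and the passage from $h$ to its holomorphic approximant is a linear patching.
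\item After enlarging $X$, the set $M$ lies in a single totally real submanifold $N$ of maximal dimension (Lemma \ref{enlarge}). It then suffices to control derivatives along $N$. So ordinary cut-off functions will do, and flatness plays no part in the induction.
\item We let the set of approximation lag one step behind the set of holomorphy. This makes the two lemmas on hulls in \cite{chenoweth}, which rest on Rossi's local maximum principle, unnecessary.
\end{enumerate}
In exchange we use Grauert's real analytic embedding theorem, and interpolation along a hyperplane in the Oka principle.

Several ingredients are borrowed. The result on functions in \S\ref{scalar} and its method of proof are due to Manne, \O{}vrelid and Wold \cite[Proposition 3.13]{mow}; the Gaussian integrals used there go back to Weierstrass and to Baouendi and Treves \cite{bt}. That argument is quoted in \cite{chenoweth}, and we write it out only to be self-contained. The exhaustion scheme is the usual one, as in \cite{mow,chenoweth}. The map $\varphi$ in Lemma \ref{enlarge} imitates the gradient of the strictly plurisubharmonic functions of Harvey and Wells \cite{hw}. Lastly, the embedding $z\mapsto(z,\bar z)$ is classical, and treating a real parameter as a complex variable is a familiar device in Oka theory.

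\section{Preliminaries}\label{prelim}

`Near $A$' means on a neighbourhood of $A$, and cut-off functions are smooth with values in $[0,1]$. We use basic Stein theory freely \cite{hormander}: Cartan's theorems, solvability of the $\bar\partial$-equation, the Oka--Weil theorem, and the fact that a compact $\Oc(X)$-convex set has arbitrarily small Stein neighbourhoods and arbitrarily small compact $\Oc(X)$-convex neighbourhoods. Beyond this, we quote three standard results.

\begin{itemize}
\item[(O)] \emph{The Oka principle} \cite[Theorem 5.4.4]{book}. Let $W$ be Stein, $Y$ Oka, $A\subset W$ compact and $\Oc(W)$-convex, and $W'\subset W$ a closed complex submanifold, possibly empty. A continuous map $F:W\to Y$ which is holomorphic near $A$, and whose restriction to $W'$ is holomorphic, is homotopic to a holomorphic map through maps that equal $F$ on $W'$ and are uniformly as close to $F$ on $A$ as desired.
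\item[(R)] Every Stein manifold is a closed submanifold and a holomorphic retract of a pseudoconvex open set in some $\C^m$. This is the embedding theorem combined with the Docquier--Grauert theorem \cite[Theorem 3.3.3]{book}.
\item[(G)] Every real analytic manifold embeds as a closed real analytic submanifold of some $\R^q$ \cite{grauert}.
\end{itemize}

By (G) we regard $Y$ as a closed real analytic submanifold of $\R^q$. The nearest point map is a real analytic retraction $\rho:\Omega\to Y$ of an open neighbourhood $\Omega$ of $Y$. Sums and differences of $Y$-valued maps are taken in $\R^q$.

\subsection{Holomorphic convexity and bounded exhaustion hulls}
The hull $\widehat A$ of a closed set $A\subset X$ is the union of the $\Oc(X)$-hulls of its compact subsets, and $A$ is \emph{$\Oc(X)$-convex} if $\widehat A=A$. The set $M$ has \emph{bounded exhaustion hulls} if $\widehat{C\cup M}\setminus M$ is relatively compact for every compact $C\subset X$.

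\subsection{$\Cc^k$-Carleman approximation}
For a vector-valued $\Cc^k$ function $u$ on $X$, let $|u|_x$ be the length of its $k$-jet at $x$ in a fixed continuous norm on the jet bundle, and put $\|u\|_A=\sup_{x\in A}|u|_x$. For a $\Cc^r$ submanifold $N$, let $|u|^N_x$ and $\|u\|^N_A$ denote the same quantities for the function $u|_N$ on $N$.

When $A$ is compact, convergence in either seminorm is preserved by multiplication by a fixed smooth function and by composition with a fixed smooth map. By the Cauchy estimates, holomorphic maps converging uniformly near $A$ converge in $\|\cdot\|_A$.

The conclusion of Theorem \ref{main} means that for every continuous $\epsilon:S\to(0,\infty)$ there is $g\in\Oc(X,Y)$ with
\begin{equation}\label{goal}
|g-f|_x<\epsilon(x)\qquad(x\in S).
\end{equation}
In \cite{chenoweth} one prescribes instead an error on $S\cap U_j$ for each member $U_j$ of a locally finite family of relatively compact charts. It is measured in a chart of $Y$ in which $f(S\cap U_j)$ is relatively compact. By the chain rule, the $j$th requirement holds once $\|g-f\|_{S\cap U_j}$ is small enough. By local finiteness, all of them follow from \eqref{goal} for a suitable $\epsilon$.

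\subsection{Totally real sets and $\bar\partial$-flat maps}
A real submanifold is \emph{totally real} if none of its tangent spaces contains a complex line. A \emph{totally real set of class $\Cc^r$} is a closed set which lies locally in totally real $\Cc^r$ submanifolds.

A $\Cc^k$ map $f$ is \emph{$\bar\partial$-flat to order $k$ along $M$} if, in holomorphic charts, the derivatives of $\bar\partial f$ of order less than $k$ vanish on $M$. Equivalently, the $k$-jet of $f$ at each point of $M$ is the jet of a holomorphic germ. For $k=0$ this is no condition.

\begin{lemma}\label{enlarge}
It suffices to prove Theorem \ref{main} when $X$ is a pseudoconvex open set in $\C^n$ and $M$ lies in a locally closed totally real $\Cc^r$ submanifold $N\subset X$ of real dimension $n$.
\end{lemma}

\begin{proof}
Suppose that $X$ is a closed submanifold of a Stein manifold $X'$ and $\sigma:X'\to X$ is a holomorphic retraction. For compact sets $C\subset X'$ and $A\subset X$ we have
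\[
\widehat{C\cup A}_{\Oc(X')}\subset\widehat C_{\Oc(X')}\cup\widehat{\sigma(C)\cup A}_{\Oc(X)}.
\]
For points of $X$ this is seen by pulling back functions by $\sigma$. A point $p\notin X\cup\widehat C$ is separated from $C\cup A$ by $ab^\nu$ for large $\nu$, where $a,b\in\Oc(X')$ satisfy $a|_X=0$ and $a(p)=b(p)=1>\sup_C|b|$. The inclusion shows that $M$ has bounded exhaustion hulls in $X'$ and, taking $C=\emptyset$, that $K$, $M$ and $S$ are $\Oc(X')$-convex. So we may replace $(X,f)$ by $(X',f\circ\sigma)$ and restrict the approximating map to $X$.

By (R) we may therefore assume that $X$ is open in $\C^m$. Near $p\in M$, let $\tau=(\tau_1,\dots,\tau_d)$ be real $\Cc^r$ defining functions of a totally real submanifold containing $M$. Total reality says that the matrix $B=\partial\tau/\partial\bar z\,(p)$ is injective. Hence the $\C^m$-valued map $\varphi_p=B^*\tau$ vanishes on $M$, and $\partial\varphi_p/\partial\bar z$ has positive definite Hermitian part near $p$.

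Patch the $\varphi_p$ by a partition of unity. Its derivatives contribute nothing on $M$, so we get a $\Cc^r$ map $\varphi$ with $\varphi=0$ on $M$ and $\partial\varphi/\partial\bar z$ invertible on an open set $U\supset M$. Thus $d\varphi$ is not complex linear on any complex line, which means that the graph $N$ of $\varphi|_U$ is totally real in $X'=X\times\C^m$. It has real dimension $n=2m$ and contains $M\times\{0\}$. Now replace $X$ by $X'$.
\end{proof}

\emph{From now on $X\subset\C^n$ and $M\subset N$ are as in Lemma \ref{enlarge}.} Flatness is used only in the next lemma.

\begin{lemma}\label{jets}
Let $f\in\Cc^k(X,Y)$ be $\bar\partial$-flat to order $k$ along $M$. For each continuous $\epsilon>0$ on $M$ there is a continuous $\delta>0$ on $M$ such that, for $g\in\Oc(X,Y)$ and $x\in M$, the inequality $|g-f|^N_x<\delta(x)$ implies $|g-f|_x<\epsilon(x)$.
\end{lemma}

\begin{proof}
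Consider the restriction map from $k$-jets of holomorphic germs $(X,x)\to Y$, $x\in N$, to $k$-jets of maps $N\to Y$. In a holomorphic chart of $Y$ it is given by a continuous morphism between vector bundles of equal rank over $N$. This morphism is injective, because the lowest homogeneous part of a nonzero holomorphic polynomial in $z-x$ cannot vanish on $T_xN$, a real form of $\C^n$. So the restriction map is a homeomorphism. By flatness, the jets of $f$ along $M$ form a continuous section of its domain over $M$. The image of the $\epsilon$-tube around this section is open, and hence contains a $\delta$-tube around the jets of $f|_N$.
\end{proof}

\section{Target $\C$}\label{scalar}

This section contains the one fact about functions that we need. As noted above, it comes from \cite{mow}.

\begin{prop}\label{gauss}
Let $K\subset X$ be compact, let $T\subset K\cup M$ be compact and $\Oc(X)$-convex, and let $h\in\Cc^\infty(X)$ vanish near $K$. Then there are $h_\nu\in\Oc(X)$ with $\|h_\nu-h\|_{T\cap K}\to0$ and $\|h_\nu-h\|^N_{T\cap M}\to0$.
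\end{prop}

\begin{proof}
By a partition of unity, discarding a term that vanishes near $T$, we may assume that $h$ has compact support in a small neighbourhood $B\subset X\setminus K$ of a point of $N$. In suitable complex affine coordinates, $N$ coincides in $B$ with a graph $N'=\{\xi+i\psi(\xi):\xi\in\R^n\}$, where $\psi\in\Cc^r(\R^n,\R^n)$ and $\|d\psi\|\le\frac12$. Writing $v^2=\sum v_j^2$, we have
\begin{equation}\label{cone}
\re(z-\zeta)^2\ge\tfrac34|\re z-\re\zeta|^2\qquad(z,\zeta\in N').
\end{equation}
For $u$ continuous with compact support on $N'$, define entire functions
\[
E_\nu u(z)=(\nu/\pi)^{n/2}\int_{N'}e^{-\nu(z-\zeta)^2}u(\zeta)\,d\zeta_1\wedge\dots\wedge d\zeta_n .
\]
For $z\in N'$ substitute $\re\zeta=\re z+s/\sqrt\nu$. By \eqref{cone} and dominated convergence,
\[
E_\nu u(z)\to u(z)\,\pi^{-n/2}\int_{\R^n}e^{-(As)^2}\det A\,ds=u(z),\qquad A=I+i\,d\psi(\re z),
\]
locally uniformly on $N'$. (With $I+\lambda\,d\psi$ in place of $A$, the integral is holomorphic in $\lambda$ near the segment $[0,i]$ and equals $\pi^{n/2}$ for small real $\lambda$.)

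Let $D_1,\dots,D_n$ be the frame of complex $\Cc^{r-1}$ vector fields on $N'$ dual to $d\zeta_1,\dots,d\zeta_n$. On holomorphic functions $D_j$ acts as $\partial/\partial z_j$, so Stokes' theorem gives $D_jE_\nu u=E_\nu D_ju$ for $u$ of class $\Cc^1$. Applying this up to $k$ times, we see that $E_\nu h\to h$ in $\Cc^k_{\rm loc}(N')$.

Moreover, $E_\nu h\to0$ locally uniformly on the open set
\[
V=\{z:\re(z-\zeta)^2>0\text{ for all }\zeta\in N'\cap\supp h\}\supset N'\setminus\supp h .
\]
Take a cut-off function $\chi$ with compact support in $B$ and $\chi=1$ near $\supp h$. Since $T\cap B\subset N'$, we have $T\cap\supp d\chi\subset V$. So $T$ has a Stein neighbourhood $U$ with $U\cap\supp d\chi\subset V$, and then $\bar\partial(\chi E_\nu h)\to0$ in $\Cc^\infty(U)$. By the open mapping theorem there are $v_\nu\to0$ in $\Cc^\infty(U)$ with $\bar\partial v_\nu=\bar\partial(\chi E_\nu h)$. The functions $\chi E_\nu h-v_\nu\in\Oc(U)$ converge to $h$ in the required sense. By the Oka--Weil theorem they can be approximated uniformly near $T$ by functions in $\Oc(X)$.
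\end{proof}

\section{Oka target}\label{oka}

We first prove the key lemma, in which $M$ does not appear. Together with Proposition \ref{gauss} it yields the induction step, Corollary \ref{step}, and Theorem \ref{main} follows by passing to the limit.

\begin{lemma}\label{factor}
Let $K\subset X$ be compact and $\Oc(X)$-convex, and let $f\in\Cc^k(X,Y)$ be holomorphic near $K$. There is a smooth map $h:X\to\C^{n+1}$, vanishing near $K$, with the following property. For every compact $L\subset X$ there are maps $G\in\Oc(X\times\C^{n+1},Y)$ with $\|G(\cdot,h)-f\|_L$ arbitrarily small.
\end{lemma}

The idea is to join a holomorphic map $g$ to $f$ by a homotopy, make the homotopy real analytic in $(z,t)$, and regard it as a holomorphic map of $(z,w,t)$ near $w=\bar z$. The Oka principle makes this map global while keeping it equal to $g(z)$ for $t=0$. There it does not depend on $w$, so $\bar z$ can be cut off near $K$ at no cost.

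\begin{proof}
Let $K'$ be a compact $\Oc(X)$-convex neighbourhood of $K$ near which $f$ is holomorphic. Choose cut-off functions $\alpha,\beta,\gamma$ on $X$, all vanishing near $K$, such that $\gamma=1$ outside a compact subset of the interior of $K'$, $\beta=1$ on $\supp\gamma$, and $\alpha=1$ on $\supp\beta$. Set
\[
h(z)=(\alpha(z)\bar z,\ \beta(z)).
\]

\emph{Step 1: a homotopy.} By (O) there is a continuous family of maps $f_t:X\to Y$, $t\in\R$, all as close to $f$ on $K'$ as we wish, with $f_t=g\in\Oc(X,Y)$ for $t\le\frac13$ and $f_t=f$ for $t\ge\frac23$. Put
\[
H(z,t)=\rho\big(g(z)+\gamma(z)(f_t(z)-g(z))\big),\qquad
\tilde f=\rho\big(f+(1-\gamma)(g-f)\big).
\]
If the approximation on $K'$ is good enough, these maps are well defined, and $\|\tilde f-f\|_L$ is as small as we wish by the Cauchy estimates. Fix such a choice.

We have $H(z,t)=g(z)$ for $t\le\frac13$. Also $H(z,t)=\tilde f(z)$ near the graph $\{t=\beta(z)\}$, since $\beta=1$ on $\supp\gamma$ and both sides equal $g(z)$ for $z\notin\supp\gamma$.

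\emph{Step 2: a real analytic homotopy.} The map $Q=(H-g)/t$, taken to be $0$ for $t=0$, is continuous on $X\times\R$ and of class $\Cc^k$ near the graph of $\beta$. By Weierstrass's theorem there is a real polynomial map $P:\C^n\times\R\to\R^q$ which approximates $Q$ uniformly on $L\times[0,1]$, and with its derivatives of order at most $k$ on the graph of $\beta|_L$. (First split $Q$ by a cut-off function into a $\Cc^k$ part and a part vanishing near the graph, and mollify the latter.) For a good enough approximation,
\[
u(z,t)=\rho\big(g(z)+tP(z,t)\big)
\]
is a real analytic map from a neighbourhood of $L\times[0,1]$ to $Y$ such that
\begin{itemize}
\item[(a)] $u(z,0)=g(z)$;
\item[(b)] the segment from $H(z,t)$ to $u(z,t)$ lies in $\Omega$ for $(z,t)\in L\times[0,1]$;
\item[(c)] $\|u(\cdot,\beta)-\tilde f\|_L$ is as small as we wish.
\end{itemize}

\emph{Step 3: complexification.} Let $W=X\times\C^n\times\C$, with coordinates $(z,w,t)$, and
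\[
\Gamma=\{(z,\bar z,t):z\in L,\ t\in[0,1]\}\subset W.
\]
This compact set lies in the real form $\{w=\bar z,\ t\in\R\}$ of $\C^{2n+1}$. It is therefore polynomially convex, and so $\Oc(W)$-convex. Since $u$ is real analytic, there is a holomorphic $Y$-valued map $F$ near $\Gamma$ with $F(z,\bar z,t)=u(z,t)$ for real $t$. By (a) and the identity theorem, $F(z,w,0)=g(z)$ once the domain of $F$ is small enough.

Let $\theta$ be a cut-off function equal to $1$ near $\Gamma$. If its support is close enough to $\Gamma$, then by (b) the formula
\[
\rho\big(\theta F+(1-\theta)H(z,\re t)\big)
\]
defines a continuous map $W\to Y$. This map equals $F$ near $\Gamma$ and equals $g(z)$ on $W'=\{t=0\}$. Apply (O) with $A$ a small compact $\Oc(W)$-convex neighbourhood of $\Gamma$. We obtain $G\in\Oc(W,Y)$, as close to $F$ on $A$ as we wish, with
\[
G(z,w,0)=g(z)\qquad\text{for all }z\in X,\ w\in\C^n.
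\]
At every point of $X$ either $\alpha=1$ or $\beta=0$. Hence
\[
G(z,h(z))=G(z,\bar z,\beta(z))\qquad(z\in X).
\]
By the Cauchy estimates, the right-hand side is close in $\|\cdot\|_L$ to $F(z,\bar z,\beta(z))=u(z,\beta(z))$. This in turn is close to $f$, by (c) and Step 1.
\end{proof}

Given a compact set $C\subset X$ and a continuous function $\delta>0$ on $X$, call a map $u$ \emph{$\delta$-small on $(C,M)$} if $|u|_x<\delta(x)$ for $x\in C$ and $|u|^N_x<\delta(x)$ for $x\in M$.

\begin{cor}\label{step}
Let $K$ and $f$ be as in Lemma \ref{factor}, and let $C\subset K$ be a compact set with $\widehat{C\cup M}\subset K\cup M$. For every compact $L\subset X$ and every continuous $\delta>0$ there is $f'\in\Cc^k(X,Y)$, holomorphic near $L$, such that $f'-f$ is $\delta$-small on $(C,M)$.
\end{cor}

\begin{proof}
Choose compactly supported cut-off functions $\chi,\chi'$ with $\chi=1$ near $L$ and $\chi'=1$ near $\supp\chi$. By Lemma \ref{factor} we can fix $h$ and $G$ with $\|G(\cdot,h)-f\|_{\supp\chi'}$ so small that
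\[
\hat f=\rho\big(f+\chi'\,(G(\cdot,h)-f)\big)
\]
is well defined and $\hat f-f$ is $\delta/2$-small on $(C,M)$. Note that $\hat f=G(\cdot,h)$ near $\supp\chi$.

The hull $T$ of the compact set $C\cup(M\cap\supp\chi)$ lies in $K\cup M$. Apply Proposition \ref{gauss} to the components of $h$ to get $h_\nu\in\Oc(X,\C^{n+1})$, and set
\[
f'=\begin{cases}G\big(\cdot,\,h+\chi\,(h_\nu-h)\big)&\text{near }\supp\chi,\\ \hat f&\text{off }\supp\chi.\end{cases}
\]
Near $L$ this is the holomorphic map $G(\cdot,h_\nu)$. Since $\|h_\nu-h\|_C\to0$ and $\|h_\nu-h\|^N_{M\cap\supp\chi}\to0$, the difference $f'-\hat f$ is $\delta/2$-small on $(C,M)$ for large $\nu$.
\end{proof}

\begin{thm}\label{tangential}
Let $K$ and $M\subset N$ satisfy the hypotheses of Theorem \ref{main}, and let $f\in\Cc^k(X,Y)$ be holomorphic near $K$. For every continuous $\delta>0$ on $X$ there is $g\in\Oc(X,Y)$ such that $g-f$ is $\delta$-small on $(K,M)$.
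\end{thm}

\begin{proof}
Put $K_0=K_1=K$. Choose compact $\Oc(X)$-convex sets $K_1\subset K_2\subset\cdots$ whose interiors cover $X$ and which satisfy
\[
\widehat{K_{j-1}\cup M}\subset K_j\cup M\qquad(j\ge1).
\]
For $j=1$ this is the convexity of $S$. For $j\ge2$ it holds when $K_j$ is large enough, because $M$ has bounded exhaustion hulls.

Starting from $f_1=f$, apply Corollary \ref{step} successively with $(K_{j-1},K_j,K_{j+1})$ in place of $(C,K,L)$. This gives maps $f_j\in\Cc^k(X,Y)$, holomorphic near $K_j$, such that $f_{j+1}-f_j$ is $2^{-j-1}\delta$-small on $(K_{j-1},M)$. As $Y$ is closed in $\R^q$, they converge locally uniformly to a map $g:X\to Y$. On each relatively compact open set the $f_j$ are eventually holomorphic, so $g$ is holomorphic and the derivatives converge too. Summing the estimates completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Make the reduction of Lemma \ref{enlarge}. Given $\epsilon$, choose a continuous $\delta>0$ on $X$ which is at most $\epsilon$ on $K$ and satisfies the conclusion of Lemma \ref{jets} on $M$. The map $g$ from Theorem \ref{tangential} then satisfies \eqref{goal}.
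\end{proof}

\noindent\emph{Remark.} Chenoweth also treats the variant in which $K$ is the closure of a strongly pseudoconvex domain and $f$ is holomorphic only in its interior. For boundaries of class $\Cc^{\max(2,k)}$, this follows from the above and one further result: by \cite[Theorem 1.2]{df} there are $Y$-valued maps $g_\nu$, holomorphic near $K$, with $\|g_\nu-f\|_K\to0$.

Indeed, work on the original manifold $X$. Whitney's extension theorem gives $u_\nu\in\Cc^k(X,\R^q)$, supported in a fixed compact set, with $\|u_\nu\|_X\to0$ and with the same $k$-jets on $K$ as $g_\nu-f$. Since the $k$-jets of $v_\nu=g_\nu-f-u_\nu$ vanish on $K$, there are cut-off functions $\theta_\nu$, equal to $1$ near $K$, with $\|\theta_\nu v_\nu\|_X\to0$. The maps $\rho(f+u_\nu+\theta_\nu v_\nu)$ are holomorphic near $K$, equal $f$ off a fixed compact set, and tend to $f$ in $\Cc^k$. Now enlarge $X$ as in Lemma \ref{enlarge}, apply Theorem \ref{tangential} to one of these maps with $\nu$ large, and apply Lemma \ref{jets} to $f$.

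We do not discuss the supplements on interpolation at the end of \cite{chenoweth}.

\end{document}
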